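# The dilogarithm from spin Chern–Simons theory, by filling in a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Neitzke proved that the spin Chern–Simons line bundle of flat $\mathbb C^\times$-connections on a torus has trivial holonomy on the curve $\mu_1+\mu_2=1$, and that its parallel section produces the enhanced Rogers dilogarithm. Their proof depends on a gauge transformation formula whose sign is computed by transgression in generalized differential cohomology and a calculation in real $K$-theory. We give a proof that does not need this formula. We fill in one circle of the torus by a disc, evaluate one explicit integral, and apply Cauchy's theorem.

## 1. Introduction

**Previous results.** Deligne [De], Bloch [Bl] and Ramakrishnan [Ra] studied an explicitly defined line bundle with connection on $(\mathbb C^\times)^2$ which the dilogarithm trivializes along the curve $\mu_1+\mu_2=1$. Freed and Neitzke obtained such a bundle, and with it the enhanced Rogers dilogarithm, from spin Chern–Simons theory [FN, Proposition 4.15 and Theorem 4.36]. This is Theorem 1 below. They apply it to $\mathrm{SL}_2\mathbb C$ Chern–Simons invariants in [FN2]. I know of no proof other than theirs.

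The difficulty is a sign. The Chern–Simons theory of oriented manifolds determines only the square of the line bundle, so it determines each holonomy only up to $\pm1$. Freed and Neitzke settle the sign with a general formula for large gauge transformations [FN, Theorem 3.9(vii)]. Its proof uses

- a transgression formula on the classifying sheaf of connections [FN, Proposition A.15];
- the identification of the transgressed class in $ko^{-2}(\mathbb C^\times;\mathbb R/\mathbb Z)$;
- the quadratic form of a spin surface and a product pairing in $KO$-theory.

They then compute the holonomy by estimates on shrinking loops. Jenquin [J] has an index-theoretic approach to spin Chern–Simons theory, but it is for compact gauge groups.

**What is new.** The theorem is due to Freed and Neitzke. The contribution here is a proof that removes the gauge transformation formula, the three ingredients above, and the limiting argument. It rests on one observation. Along a loop around $\mu_1=0$, the function $\mu_2$ has a single-valued logarithm, so the whole loop of connections extends over a solid torus. This gives an explicit spin 4-manifold on which the holonomy, sign included, is an elementary integral (Lemma 2).

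Section 2 gives the definitions and Section 3 the proof. So that nothing is borrowed from the lemmas of [FN], Section 4 constructs the line bundle from scratch, and Section 5 checks that it is the bundle defined there. Section 6 deduces the three dilogarithm identities of [FN]. Outside Section 5, the only input beyond basic differential topology is that a closed spin 4-manifold has even intersection form.

**Borrowed ideas.** The definition of the spin invariant by a bounding 4-manifold is due to Dijkgraaf and Witten [DW]. The definition of the line bundle by its holonomy, and the use of Stokes' theorem to compare loops, follow Witten [W, §2]. Filling a bounding circle by a disc is a standard device for spin invariants; see for example [J, §4.3].

## 2. Definitions and statement

Line bundles are complex, and connections need not be unitary. A connection with local form $A$ has curvature $F=dA$ and parallel transport $\exp(-\int A)$. Boundaries are oriented with the outward normal first. The circle $S^1=\mathbb R/\mathbb Z$ always carries the *bounding* spin structure, the one that extends over the disc. Products carry product spin structures.

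### The spin Chern–Simons invariant

Let $X$ be a closed spin 3-manifold carrying a line bundle with connection. A *filling* is a compact spin 4-manifold $W$ with spin boundary $X$, together with an extension of the bundle and connection. The spin Chern–Simons invariant is

$$
S(X)=\exp\Big(\frac1{4\pi i}\int_W F\wedge F\Big). \tag{1}
$$

This does not depend on the filling. Indeed, changing the connection by a 1-form $b$ that pulls back to zero on $X$ changes $F\wedge F$ by $d\big(b\wedge(2F+db)\big)$, which integrates to zero. So we may take connections to be products on collars, and glue two fillings to a closed spin 4-manifold. The two exponents then differ by $\pi i\int c_1^2$. This lies in $2\pi i\mathbb Z$ because the intersection form is even, by Wu's formula.

Every $X$ used below will be given an explicit filling.

### Flat connections on the torus

Let $T=S^1\times S^1$, with coordinates $\theta_1,\theta_2$. Its spin structure is the one chosen in [FN]. Let $M=(\mathbb C^\times)^2$, with universal cover

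$$
p:\mathbb C^2\to M,\qquad (u_1,u_2)\mapsto(\mu_1,\mu_2)=(e^{u_1},e^{u_2}).
$$

Give the trivial line bundle over $\mathbb C^2\times T$, with fibre coordinate $\xi$, the connection form

$$
A=-u_1\,d\theta_1-u_2\,d\theta_2 .
$$

The group $\mathbb Z^2$ acts by

$$
n\cdot(u,\theta,\xi)=\big(u+2\pi i n,\ \theta,\ e^{2\pi i(n_1\theta_1+n_2\theta_2)}\xi\big)
$$

and preserves $A+d\xi/\xi$. The quotient is a line bundle with connection $Q\to M\times T$. Its restriction to $\{\mu\}\times T$ is flat, with holonomies $\mu_1,\mu_2$.

For a smooth loop $\gamma:S^1\to M$, let $X_\gamma$ be the spin manifold $S^1\times T$ with the bundle and connection $(\gamma\times\mathrm{id})^*Q$.

### The line bundle

Since $A\wedge dA=(u_2\,du_1-u_1\,du_2)\wedge d\theta_1\wedge d\theta_2$, integrating the Chern–Simons form over $T$ gives the following 1-form on $\mathbb C^2$:

$$
a:=-\frac1{4\pi i}\int_T A\wedge dA=\frac{u_1\,du_2-u_2\,du_1}{4\pi i}. \tag{2}
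$$

The *spin Chern–Simons line bundle* is the line bundle with connection $\mathcal L\to M$, together with a nowhere-zero section $\tau$ of $p^*\mathcal L$, characterized by two properties.

- **(H)** The holonomy of $\mathcal L$ around each smooth loop $\gamma$ is $S(X_\gamma)$.
- **(T)** $\nabla\tau=a\,\tau$.

The section $\tau$ is the trivialization that corresponds to the given trivialization of $Q$ over $\mathbb C^2\times T$. The pair $(\mathcal L,\tau)$ exists and is unique up to unique isomorphism (Section 4). It is the pair denoted $(\mathscr L,\hat\tau_0)$ in [FN] (Section 5).

### The theorem

Put

$$
C=\{\mu\in M:\mu_1+\mu_2=1\},\qquad \hat C=p^{-1}(C).
$$

The coordinate $z=\mu_1$ identifies $C$ with $\mathbb C\setminus\{0,1\}$. Let $I\subset\hat C$ be the real arc of points $(\log z,\log(1-z))$ with $0<z<1$. On $I$ we have the Rogers dilogarithm

$$
R(z)=\sum_{k\ge1}\frac{z^k}{k^2}+\frac12\log z\,\log(1-z).
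$$

The *enhanced Rogers dilogarithm* is the holomorphic function $\hat C\to\mathbb C/4\pi^2\mathbb Z$ that extends $R$; see [Z]. Its existence and uniqueness will come out of the proof.

**Theorem 1** (Freed–Neitzke).

1. *The curvature of $\mathcal L$ is $\frac1{2\pi i}\frac{d\mu_1}{\mu_1}\wedge\frac{d\mu_2}{\mu_2}$, and $\mathcal L|_C$ is flat.*
2. *The bundle $\mathcal L|_C$ has trivial holonomy. Hence it has a nonzero parallel section $s$, unique up to a constant factor.*
3. *The function $L:\hat C\to\mathbb C/4\pi^2\mathbb Z$ defined by*
$$
\tau|_{\hat C}=\exp\Big(\frac{L}{2\pi i}\Big)\,p^*s
$$
*is the enhanced Rogers dilogarithm, up to an additive constant.*

## 3. The proof

**Lemma 2.** *Let $\gamma$ be a smooth loop in $M$. If $\mu_2$ has a single-valued continuous logarithm $u_2$ along $\gamma$, then $X_\gamma$ has a filling and*

$$
S(X_\gamma)=\exp\Big(\frac1{2\pi i}\oint_\gamma u_2\,\frac{d\mu_1}{\mu_1}\Big). \tag{3}
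$$

*The same holds with the indices $1,2$ exchanged and the sign of the exponent reversed.*

*Proof.* Lift $\gamma$ to $u:\mathbb R\to\mathbb C^2$, using the given logarithm $u_2$. Then $u(t+1)=u(t)+(2\pi ik,0)$ for some integer $k$. The bundle on $X_\gamma$ is the quotient of the trivial bundle on $\mathbb R\times T$ by

$$
(t,\theta_1,\theta_2,\xi)\mapsto(t+1,\ \theta_1,\ \theta_2,\ e^{2\pi ik\theta_1}\xi).
$$

This identification does not involve $\theta_2$. So the same formula extends the bundle over

$$
W=S^1_t\times S^1_{\theta_1}\times D^2,\qquad D^2=\{x+iy=\sqrt\rho\,e^{2\pi i\theta_2}:0\le\rho\le1\}.
$$

The product orientation of $W$ is $dt\wedge d\theta_1\wedge d\rho\wedge d\theta_2=d\rho\wedge dt\wedge d\theta_1\wedge d\theta_2$, and the $\theta_2$-circle has the bounding spin structure. Hence the spin boundary of $W$ is $X_\gamma$.

Extend the connection by

$$
\tilde A=-u_1(t)\,d\theta_1-u_2(t)\,\rho\,d\theta_2 .
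$$

This form is smooth, because $\rho\,d\theta_2=(x\,dy-y\,dx)/2\pi$. It descends to the quotient bundle, because $\tilde A+d\xi/\xi$ is invariant under the identification. Its curvature is

$$
F=-du_1\wedge d\theta_1-u_2\,d\rho\wedge d\theta_2-\rho\,du_2\wedge d\theta_2 .
$$

Both $du_1$ and $du_2$ are multiples of $dt$, so

$$
F\wedge F=2u_2\,du_1\wedge d\theta_1\wedge d\rho\wedge d\theta_2,
\qquad
\int_WF\wedge F=2\oint_\gamma u_2\,du_1 .
$$

Now (1) gives (3). For the last assertion, fill in the $\theta_1$-circle instead. Exchanging the indices reverses the orientation of $T$, which changes the sign of the integral. ∎

*Proof of Theorem 1.*

*Part 1.* By (T), the curvature pulls back to $da=\frac1{2\pi i}du_1\wedge du_2$. A holomorphic 2-form restricts to zero on the complex curve $C$.

*Part 2.* The group $\pi_1(C,\tfrac12)$ is generated by the circles $|z|=\frac12$ and $|1-z|=\frac12$. On the first circle, $\mu_2=1-z$ has the principal logarithm. By (H), Lemma 2 and Cauchy's theorem, the holonomy around this circle is

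$$
\exp\Big(\frac1{2\pi i}\oint_{|z|=1/2}\frac{\log(1-z)}{z}\,dz\Big)=1 .
$$

The second circle gives the same integral, up to sign, in the variable $1-z$. Since $\mathcal L|_C$ is flat, all its holonomies are trivial.

*Part 3.* Since $s$ is parallel, (T) gives

$$
dL=2\pi i\,a=\tfrac12(u_1\,du_2-u_2\,du_1). \tag{4}
$$

In particular $L$ is holomorphic. On $I$, differentiating the power series gives

$$
dR=-u_2\,du_1+\tfrac12\,d(u_1u_2)=dL .
$$

So, after rescaling $s$, the function $L$ is a holomorphic extension of $R$ to $\hat C$. The two circles above have winding numbers $(1,0)$ and $(0,1)$ in $M$, so they generate $\pi_1(M)=\mathbb Z^2$. Hence $\hat C$ is connected, and the extension is unique. ∎

## 4. Construction of the line bundle

For $n\in\mathbb Z^2$ and $u\in\mathbb C^2$, put

$$
j_n(u)=(-1)^{n_1n_2}\exp\big(\tfrac12(n_1u_2-n_2u_1)\big).
$$

**Proposition 3.** *Every $X_\gamma$ has a filling. A pair $(\mathcal L,\tau)$ satisfying* (H) *and* (T) *exists and is unique up to unique isomorphism. It satisfies*

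$$
\tau(u+2\pi in)=j_n(u)\,\tau(u). \tag{5}
$$

*Proof.* Direct substitution gives

$$
j_{m+n}(u)=j_m(u+2\pi in)\,j_n(u),\qquad a(u+2\pi in)=a(u)+d\log j_n(u).
$$

Take the trivial line bundle on $\mathbb C^2$ with frame $\tau$ and connection $\nabla\tau=a\tau$. By these two identities, imposing (5) defines a line bundle with connection $\mathcal L$ on $M$. It satisfies (T). We check (H).

First consider the loops $\alpha(t)=(e^{2\pi ikt},1)$ and $\beta(t)=(1,e^{2\pi ilt})$, with $k,l\in\mathbb Z$. The form $a$ vanishes on their lifts starting at $0$, and $j_{(k,0)}(0)=j_{(0,l)}(0)=1$. So both loops have holonomy $1$. By Lemma 2, also $S(X_\alpha)=S(X_\beta)=1$.

Now let $\gamma$ be any smooth loop, with winding numbers $(k,l)$. Let $P\subset\mathbb R^2$ be a disc with two holes. Since $[\gamma]=[\alpha]+[\beta]$ in $\pi_1(M)$, there is a smooth map $f:P\to M$ with oriented boundary $\gamma-\alpha-\beta$. The spin structure of the plane induces the bounding spin structure on all three boundary circles. So we obtain a filling of $X_\gamma$ by taking $P\times T$, with the bundle $(f\times\mathrm{id})^*Q$, and gluing on the fillings of $X_\alpha$ and $X_\beta$.

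Let $\omega$ be the curvature of $\mathcal L$. Differentiating (2) gives $\frac1{4\pi i}\int_TF\wedge F=-\omega$, where $F$ is the curvature of $Q$. Therefore

$$
S(X_\gamma)=S(X_\alpha)\,S(X_\beta)\,\exp\Big(-\int_Pf^*\omega\Big).
$$

By Stokes' theorem, the holonomies of $\mathcal L$ around $\gamma,\alpha,\beta$ satisfy the same relation. This proves (H).

For uniqueness, let $(\mathcal L',\tau')$ also satisfy (H) and (T). Then $\mathrm{Hom}(\mathcal L,\mathcal L')$ has trivial holonomy, so there is a connection-preserving isomorphism $\mathcal L\to\mathcal L'$, unique up to a constant factor. By (T) it carries $\tau$ to a constant multiple of $\tau'$. Exactly one choice of the factor carries $\tau$ to $\tau'$. ∎

Formula (5) is the gauge transformation law for this family, including its quadratic sign. In [FN] this law is an input to the proof of Theorem 1. Here it is a consequence of Lemma 2, and Section 3 does not use it.

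## 5. Agreement with the definition of Freed and Neitzke

Freed and Neitzke define $(\mathcal L,\tau)$ in the language of differential cohomology. We check directly from that definition that their pair satisfies (H) and (T).

Their definition [FN, (A.6)–(A.10)] is as follows. They use a differential cohomology theory $\check E$, with complex differential forms, which has integration along spin fibres and is rationally ordinary cohomology. Write $\iota$ for the structure map from $(q-1)$-forms to differential cocycles of degree $q$.

- One has $\check E^1(\mathrm{pt})=\mathbb C/\mathbb Z$. Cocycles of degree 2 are $\mathbb Z/2$-graded line bundles with connection. For a 1-form $b$, the cocycle $\iota(b)$ is the trivial even bundle with connection form $-2\pi i\,b$.
- A line bundle with connection has a natural degree 4 cocycle $\check\lambda$, with curvature $-F\wedge F/8\pi^2$. A trivialization of the bundle, with connection form $A$, identifies $\check\lambda$ with $\iota(-A\wedge dA/8\pi^2)$.
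- Their line bundle is $\int_T\check\lambda(Q)$. Their section is the trivialization of its pullback to $\mathbb C^2$ obtained by integrating this identification over $T$.

We need only the general formal properties of integration in differential cohomology, for which see [HS, §4.10] and [Bu, §§4.8–4.10].

- **(a)** Integration commutes with pullback in the base, and iterated integrals equal total integrals.
- **(b)** Integration commutes with $\iota$.
- **(c)** If $W$ is a compact spin 4-manifold and $x\in\check E^4(W)$, then $\int_{\partial W}x=\int_W\operatorname{curv}(x)$ modulo $\mathbb Z$.

No characteristic form enters (b) or (c), because the theory is rationally ordinary cohomology.

By (a) and (b), the pullback of their bundle to $\mathbb C^2$ is identified with $\iota\big(-\frac1{8\pi^2}\int_TA\wedge dA\big)$. So the bundle is even, and their section has connection form

$$
\frac{2\pi i}{8\pi^2}\int_TA\wedge dA=a .
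$$

This is (T).

The pullback of their bundle along a loop $\gamma$ is an even line bundle on a circle, so it is isomorphic to $\iota(b)$ for some 1-form $b$. Its holonomy is $\exp(2\pi i\oint b)$. For any filling $W$ of $X_\gamma$, properties (b), (a) and (c), in that order, give

$$
\oint b=\int_{S^1}\int_T\check\lambda=\int_{X_\gamma}\check\lambda=-\frac1{8\pi^2}\int_WF\wedge F \pmod{\mathbb Z}.
$$

Multiplying by $2\pi i$ and exponentiating gives (H). Thus Section 3 applies word for word to the line bundle, section and function $L$ of [FN].

## 6. The dilogarithm identities

For completeness we deduce [FN, Theorems 5.1, 5.6 and 5.12], with their constants. Once (4) and (5) are known, the classical differentiation arguments suffice. Normalize $L$ so that $L=R$ on $I$, and recall that $R(0^+)=0$ and $R(1^-)=\pi^2/6$.

**Corollary 4.** *The following hold in $\mathbb C/4\pi^2\mathbb Z$.*

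1. *For $u\in\hat C$ and $n\in\mathbb Z^2$,*
$$L(u+2\pi in)=L(u)+\pi i(n_1u_2-n_2u_1)+2\pi^2n_1n_2 .$$
2. *For $(u_1,u_2)\in\hat C$, we have $L(u_1,u_2)+L(u_2,u_1)=\pi^2/6$.*
3. *If $(u_j,v_j)\in\hat C$ and $v_j=u_{j-1}+u_{j+1}$ for all $j\in\mathbb Z/5$, then $\sum_jL(u_j,v_j)=\pi^2/2$.*

*Proof.*

*Part 1.* This is (5), since $p^*s$ is invariant under deck transformations.

*Part 2.* By (4), the sum has zero differential on the connected curve $\hat C$. To find its value, let $z\to0$ along $I$.

*Part 3.* Write $v=Bu$ with $u,v\in\mathbb C^5$. The matrix $B$ is symmetric and integral, with zero diagonal. Put $z_j=e^{u_j}$. The admissible vectors $u$ form a $\mathbb Z^5$-cover of

$$
N=\{z\in(\mathbb C^\times)^5:\ 1-z_j=z_{j-1}z_{j+1}\text{ for all }j\}.
$$

Solving these equations in terms of $x=z_1$ and $y=z_4$ gives

$$
z=\Big(x,\ \frac{1-x}{1-xy},\ \frac{1-y}{1-xy},\ y,\ 1-xy\Big),\qquad x,y\notin\{0,1\},\quad xy\ne1 .
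$$

So $N$ is the complement of a curve in $\mathbb C^2$, and is connected.

By (4), the differential of the sum is $\frac12(u\cdot B\,du-Bu\cdot du)=0$. By part 1, replacing $u$ by $u+2\pi in$ changes the sum by

$$
\pi i\,(n\cdot Bu-Bn\cdot u)+2\pi^2\,n\cdot Bn=4\pi^2\sum_jn_jn_{j+1},
$$

which is zero in $\mathbb C/4\pi^2\mathbb Z$. Hence the sum descends to a constant function on $N$. To evaluate it, take $0<x,y<1$ with real logarithms and let $x,y\to0$. Then $z\to(0,1,1,0,1)$, so the constant is $3\cdot\pi^2/6$. ∎
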